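\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Un}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
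\newcommand{\wg}{\mathbf{g}}
\newcommand{\wm}{\mathbf{m}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gc}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}

\title{Constant-free PROPs are determined by their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operad can be read off from its free algebras. A PROP has no free algebras in general, and it may have no non-zero algebra over a field. We prove that in characteristic zero every constant-free coloured dg PROP is nevertheless determined by its homotopy algebras, once these may have coefficients in arbitrary commutative dg algebras. It has a faithful algebra, it is the PROP of natural operations on its algebras, and a morphism induces equivalences between the categories of algebras if and only if it is a Morita equivalence. No finiteness hypothesis is needed. As a consequence, every small linear symmetric monoidal category in characteristic zero has a faithful fibre functor with values in almost modules over a commutative ring.
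\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A PROP records the operations, with several inputs and several outputs, of a type of algebraic structure. Since the work of Boardman and Vogt \cite{BV73}, the homotopy theory of PROPs has been developed in order to understand their algebras.

The passage from PROPs to algebras has been studied at length. Fresse \cite{Fr10}, Johnson and Yau \cite{JY09} and Yalin \cite{Ya14} proved homotopy invariance theorems for algebras over cofibrant PROPs. Hackney and Robertson \cite{HR17} and Caviglia \cite{Ca15} organised coloured PROPs into model categories whose weak equivalences are the Dwyer-Kan equivalences. More recently, Hoffbeck, Leray and Vallette \cite{HLV25} have described the homotopy category of algebras over the cobar construction of a coproperad, and Petersen, Roca i Lucio and Yalin \cite{PRY26} have rectified homotopy coalgebras over cofibrant operads.

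This paper is about the opposite passage: \emph{do the algebras determine the PROP?}

For algebraic theories the answer is Lawvere's duality between structure and semantics \cite{La63}. For operads it is equally positive, and the morphisms that induce equivalences on algebras are the Morita equivalences; see Caviglia and Guti\'errez \cite{CG} for the simplicial case. In both situations the operations are found inside the free algebras.

For PROPs there are no free algebras to look at, and the known evidence is mostly negative. Le Grignou and Lejay \cite{LL19} found a non-zero linear operad without non-zero coalgebras. Deligne's category $\mathrm{Rep}(\GL_t)$, for $t\notin\mathbb{Z}$, is a PROP without algebras over any non-zero ring \cite{De07}. In Wahl's work on Hochschild homology \cite{Wa16} a PROP has to be distinguished from its \emph{completion}, the PROP of natural operations on its strict algebras. The positive results known to us concern free structures, as in \cite{HHP08}, or structures with traces or duals that satisfy a bound on dimensions or on growth, as in the theorems of Procesi \cite{Pr87}, Deligne \cite{De02} and Derksen and Makam \cite{DM23}.

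We show that the answer is positive for all \emph{constant-free} PROPs, that is, those without operations with empty input, provided that the ring of coefficients is allowed to vary. Let $k$ be a field of characteristic zero and let $\cP$ be a constant-free coloured dg PROP over $k$. For a commutative dg $k$-algebra $R$, write $\Alg_\cP(R)$ for the $\infty$-category of homotopy $\cP$-algebras in dg $R$-modules. Theorems \ref{main.thm} and \ref{morita.thm} say the following.
\begin{itemize}
\item[-] There are a single $R$ and a single $X\in\Alg_\cP(R)$ such that all the maps $\cP(\wa;\wb)\to\Hom_R(X^{\otimes\wa},X^{\otimes\wb})$ are split injective.
\item[-] The complex $\cP(\wa;\wb)$ is quasi-isomorphic to the complex of all operations $X^{\otimes\wa}\to X^{\otimes\wb}$ that are natural in $R$ and in $X\in\Alg_\cP(R)$.
\item[-] A morphism of constant-free PROPs $\cP\to\cQ$ induces equivalences $\Alg_\cQ(R)\simeq\Alg_\cP(R)$ for all $R$ if and only if it is a Morita equivalence. If it is essentially surjective, this happens if and only if it is a Dwyer-Kan equivalence.
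\end{itemize}
The PROP is not assumed to be finitely generated, augmented or weight graded, nor to come from a properad.

Two consequences can be stated without any homotopy theory. Every constant-free $k$-linear PROP acts faithfully on modules over an ordinary commutative ring (Corollary \ref{ordinary.cor}). Every small $k$-linear symmetric monoidal category, including $\mathrm{Rep}(\GL_t)$, has a faithful symmetric monoidal functor to a category of almost modules in the sense of Gabber and Ramero \cite{GR03} (Corollary \ref{almost.cor}).

The obstacle to constructing algebras is that an element of $X\otimes X$ has finite rank, and tensors of finite rank satisfy identities which the PROP need not satisfy. Such an identity, for rank $r$, involves more than $r$ copies of the same tensor. We therefore resolve $\cP$ by a \emph{directed} PROP, in which each generating operation takes its inputs among earlier colours and its outputs among later ones. If there are no constants, an operation with a given input uses each colour a bounded number of times. Hence it does not see the identities of free modules of large rank. An algebra over $\cP$ is then obtained as a colimit of these free modules.

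Several ideas are borrowed. The splitting of a generic algebra by a Reynolds operator is Procesi's \cite{Pr87}. The property that we ask of the resolution is the derived form of the notion of \emph{operadic morphism} of Melli\`es and Tabareau \cite{MT08}, as presented in \cite[Appendix A]{Ca15}. The Morita theorem is deduced from an interpolation property, as in Pitts's proof \cite{Pi87} of the conceptual completeness theorem of Makkai and Reyes \cite{MR77}.

The main theorem fails if constants are allowed, or if one only uses algebras over fields, or only perfect complexes (\S\ \ref{sec.sharp}). We do not know whether it holds in positive characteristic.

\subsubsection*{Organization of the paper:}
In \S\ \ref{sec.alg} we define homotopy algebras and natural operations. Directed extensions and the resolution are constructed in \S\ \ref{sec.dir}. Section \ref{sec.main} contains the main theorem, its reduction to the directed case, and its consequences.

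The remaining sections supply the technical ingredients. In \S\ \ref{sec.res} we compute the right adjoint of a cell extension. The generic algebra is built in \S\ \ref{sec.gen}, and it is used in \S\ \ref{sec.nat} to compute the natural operations in the directed case.

\subsection{Notation and conventions}
We fix a field $k$ of characteristic zero and use $\infty$-categories as in \cite{HTT,HA}. Limits, colimits and tensor products are derived, except where ordinary categories are explicitly mentioned. Constructions indexed by large categories are performed in a larger universe.

The $\infty$-category of unbounded commutative dg $k$-algebras is denoted by $\CAlg$, and $\D(R)$ is the derived $\infty$-category of $R\in\CAlg$. Gradings are homological. We write $\Map$ for mapping spaces and $\Hom$ for mapping complexes. The right adjoint of a functor $f$ is denoted by $f_*$.

A PROP is a small coloured PROP enriched in chain complexes over $k$ \cite[\S\ 2]{Ca15}. Words in the colours are written $\wa,\wb,\wm$, and $[]$ is the empty word. A PROP $\cP$ is \emph{constant-free} if $\cP([];[])=k$ and $\cP([];\wb)=0$ for $\wb\neq[]$. Operations with empty output are allowed.

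\section{PROPs and their homotopy algebras}\label{sec.alg}

\subsection{Tensor categories}
A \emph{tensor category} will be a commutative $\D(k)$-algebra in presentable $\infty$-categories \cite[\S\ 4.8.1]{HA}. A \emph{tensor functor} is a morphism of such algebras, so it is $k$-linear, strong symmetric monoidal and cocontinuous. Tensor functors and $k$-linear monoidal transformations form an $\infty$-category $\Fun^\otimes(\cC,\cD)$.

A tensor category is \emph{coherent} if it is compactly generated and its compact objects contain the unit $\Un$ and are closed under $\otimes$. A tensor functor $f$ between coherent tensor categories is \emph{coherent} if it preserves compact objects. In this case $f_*$ is cocontinuous, $k$-linear and lax symmetric monoidal.

A colimit of coherent tensor categories along coherent functors is coherent, and it is generated by the tensor products of the images of compact objects \cite[\S\ 5.3.2]{HA}. For a sequential colimit $\cL=\colim\cL_n$, with functors $\iota_{nn'}\colon\cL_n\to\cL_{n'}$ and $\iota_n\colon\cL_n\to\cL$, we have
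\begin{equation}\label{eq.seq}
\id_\cL\simeq\colim_n\iota_n\iota_{n*},\qquad \iota_{n*}\iota_n\simeq\colim_{n'}\iota_{nn'*}\iota_{nn'}.
\end{equation}

A PROP $\cP$ gives a coherent tensor category $\D(\cP)$, the derived $\infty$-category of right dg $\cP$-modules with the Day convolution. The representable modules $x_\wa$ are compact generators, and
\[
\Hom(x_\wa,x_\wb)\simeq\cP(\wa;\wb),\qquad x_\wa\otimes x_\wb\simeq x_{\wa\ast\wb},\qquad x_{[]}\simeq\Un .
\]

\begin{defi}
A \emph{constant-free tensor category} is a coherent tensor category $\cC$ with a set $\cG=\cG_\cC$ of compact objects, closed under $\otimes$ up to equivalence, such that $\cG\cup\{\Un\}$ generates $\cC$, $\Hom(\Un,\Un)\simeq k$, and $\Hom(\Un,g)\simeq0$ for $g\in\cG$.
\end{defi}

\noindent The main example is $\D(\cP)$ for $\cP$ constant-free, with $\cG=\{x_\wa\mid\wa\neq[]\}$.

We denote by $\cC_+$ the localizing subcategory generated by $\cG$. It is a tensor ideal, and each of its objects is a filtered colimit of compact objects of $\cC_+$. For every $m\in\cC$ the cofibre of $\Hom(\Un,m)\otimes\Un\to m$ lies in $\cC_+$, as one checks on generators. Hence
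\[
\cC_+=\{m\in\cC\mid\Hom(\Un,m)\simeq0\}.
\]

\subsection{Algebras and natural operations}
\begin{defi}
The $\infty$-category of \emph{algebras} of a tensor category $\cC$ over $R\in\CAlg$ is $\Alg_\cC(R)=\Fun^\otimes(\cC,\D(R))$. For a PROP $\cP$ we set $\Alg_\cP=\Alg_{\D(\cP)}$.
\end{defi}

\noindent Since $\D(\cP)$ is the free $k$-linear cocompletion of $\cP$, the objects of $\Alg_\cP(R)$ are the homotopy coherent $k$-linear symmetric monoidal functors from $\cP$ to dg $R$-modules. Extension of scalars makes $\Alg_\cC(R)$ functorial in $R$.

\begin{defi}
Let $\cX$ be a functor from $\CAlg$ to $\infty$-categories. A \emph{quasi-coherent functor} on $\cX$ is a natural transformation $F\colon\cX\to\D(-)$, that is, a family of functors $F_R\colon\cX(R)\to\D(R)$ commuting coherently with extension of scalars. Quasi-coherent functors form an $\infty$-category $\QCoh(\cX)$, whose mapping complexes are denoted by $\Nat(F,G)$.
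\end{defi}

\noindent Colimits and tensor products in $\QCoh(\cX)$ are computed pointwise. Let $\gc\cX\to\CAlg$ be the Grothendieck construction; its objects are the pairs $\xi=(R_\xi,A_\xi)$ with $A_\xi\in\cX(R_\xi)$. Then $\QCoh(\cX)$ is a full subcategory of the $\infty$-category of functors $\gc\cX\to\gc\D(-)$ over $\CAlg$. The description of natural transformations as an end \cite[Proposition 5.1]{GHN17} gives two formulas, in which the limits are taken over twisted arrow categories:
\begin{align}
\Nat(F,G)&\simeq\lim_{\xi\to\xi'}\Hom_{R_\xi}(F(\xi),G(\xi')),\label{eq.end1}\\
\Nat(F,G)&\simeq\lim_{R\to R'}\Hom_{\Fun(\cX(R),\D(R'))}(R'\otimes_RF_R,\,R'\otimes_RG_R).\label{eq.end2}
\end{align}

Evaluation defines a cocontinuous, $k$-linear, symmetric monoidal functor
\[
\Phi\colon\cC\longrightarrow\QCoh(\Alg_\cC),\qquad\Phi(m)(R,A)=A(m).
\]
For a PROP, $U^{\otimes\wa}=\Phi(x_\wa)$ is a tensor product of forgetful functors. We call $\Nat(U^{\otimes\wa},U^{\otimes\wb})$ the complex of \emph{natural operations} of valence $(\wa;\wb)$.

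\section{Directed extensions}\label{sec.dir}

\subsection{Twisted commutative algebras}
For a set $I$, let $\Sigma_I$ be the groupoid of words in $I$ and permutations. For a tensor category $\cB$, let $\Seq_I(\cB)=\Fun(\Sigma_I,\cB)$ with the Day convolution. This is the tensor category obtained from $\cB$ by freely adjoining a family of objects indexed by $I$.

A commutative algebra in $\Seq_I(\cB)$ is called a \emph{twisted commutative algebra} (\emph{cf.} \cite{SS12}). For a family $Y=(Y_i)_{i\in I}$ in $\cB$, placed on the words of length one, the free twisted commutative algebra is
\[
T(Y)\colon\wm\longmapsto Y^{\otimes\wm}.
\]

Let $Z=(Z_i)_{i\in I}$ be a family of dualizable objects. The formula
\[
N[Z^\vee]=\bigoplus_{\wm\in\pi_0\Sigma_I}\bigl(N(\wm)\otimes(Z^\vee)^{\otimes\wm}\bigr)_{\Aut(\wm)}
\]
defines a tensor functor $\Seq_I(\cB)\to\cB$ whose right adjoint sends $\Un$ to $T(Z)$. So for every twisted commutative algebra $B$ there is an equivalence between spaces of algebra maps
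\begin{equation}\label{eq.coord}
\Map(B,T(Z))\simeq\Map(B[Z^\vee],\Un),
\end{equation}
compatible with tensor functors out of $\cB$. If $Z_i=k^{r_i}$ and each $i$ occurs in $\wm$ at most $r_i$ times, then $(Z^\vee)^{\otimes\wm}$ contains the regular representation of $\Aut(\wm)$. In this case $N(\wm)$ is a direct summand of $N[Z^\vee]$.

\subsection{Cells}
Let $\cB$ be a constant-free tensor category.

\begin{defi}
A \emph{cell} in $\cB$ consists of an integer $s\geq0$, compact objects $v,z_1,\dots,z_s$ of $\cB_+$, and a map $\alpha\colon v\to z_1\otimes\dots\otimes z_s$.

Given a set of cells, the \emph{cell extension} $\iota\colon\cB\to\cB'$ is obtained by freely adjoining, for each cell, objects $y_1,\dots,y_s$, maps $z_i\to y_i$, and a nullhomotopy of the composite
\[
v\overset{\alpha}\longrightarrow z_1\otimes\dots\otimes z_s\longrightarrow y_1\otimes\dots\otimes y_s .
\]
\end{defi}

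\noindent Let $y=(y_i)_{i\in I}$ be the family of all new objects. The category $\cB'$ is built by push-outs along coherent functors between free tensor categories. It is therefore coherent, with compact generators $\iota w\otimes y^{\otimes\wm}$ for $w\in\cG_\cB\cup\{\Un\}$ and $\wm\in\Sigma_I$. We let $\cG_{\cB'}$ consist of those with $(w,\wm)\neq(\Un,[])$.

To a cell $\beta$ we associate the twisted commutative algebra
\[
B_\beta=T(z_1,\dots,z_s)\otimes_{\Sym(v)}\Un,
\]
where $v$ is placed on the word $(1,\dots,s)$ and maps to the two factors by $\alpha$ and by $0$. Let $B=\bigotimes_\beta B_\beta$, an algebra in $\Seq_I(\cB)$. The universal property of $\cB'$ then reads
\begin{equation}\label{eq.univ}
\Fun^\otimes(\cB',\cM)\simeq\{(F,Y,\varphi)\mid F\in\Fun^\otimes(\cB,\cM),\ Y\in\cM^I,\ \varphi\colon FB\to T(Y)\},
\end{equation}
where $\varphi$ is a map of algebras.

Like any cell attachment of commutative algebras, $B_\beta$ has an exhaustive increasing filtration with associated graded $T(z)\otimes\Sym(v[1])$. This has two consequences.
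\begin{enumerate}[(B1)]
\item The cofibre of $\Un\to B([])$ lies in $\cB_+$.
\item Suppose that $i\in I$ belongs to the cell $(v,z,\alpha)$ and occurs $t$ times in $\wm$. Then $B(\wm)$ lies in the localizing tensor ideal generated by $(v\oplus z_i)^{\otimes t}$.
\end{enumerate}

The new objects are never inputs of new generators. So one expects a map with source in $\cB$ to be a map of $\cB$ followed by a single layer of new generators. The next proposition makes this precise; it is proved in \S\ \ref{sec.res}.

\begin{prop}\label{res.prop}
For $w\in\cB$ and $\wm\in\Sigma_I$, the map $\iota B\to T(y)$ induces an equivalence
\[
w\otimes B(\wm)\overset\sim\longrightarrow\iota_*(\iota w\otimes y^{\otimes\wm}).
\]
\end{prop}

\noindent Together with (B1) and (B2), it shows that $\cB'$ is again constant-free. We can thus iterate the construction.

\begin{defi}
A \emph{directed extension} $\iota\colon\cB\to\cL$ is the colimit of a sequence of cell extensions $\cB=\cL_0\to\cL_1\to\cdots$. The set $\cG_\cL$ is the union of the images of the sets $\cG_{\cL_n}$.
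\end{defi}

\begin{lemma}\label{dir.lem}
Let $\iota\colon\cB\to\cL$ be a directed extension.
\begin{enumerate}[\rm(1)]
\item $\cL$ is constant-free, and $\iota_*$ is cocontinuous and $\cB$-linear.
\item Let $f\colon\cB\to\cD$ be a coherent functor to a constant-free tensor category, with $f(\cB_+)\subseteq\cD_+$. Then $\cD\otimes_\cB\cL$ is a directed extension of $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a cell extension, Proposition \ref{res.prop} shows that $w\otimes\iota_*l\to\iota_*(\iota w\otimes l)$ is an equivalence when $l$ is a generator, hence for all $l$. Both claims in (1) pass to the colimit by \eqref{eq.seq}. For (2), the base change of a cell extension is the cell extension on the images of the cells, and the induced functor satisfies the same hypotheses as $f$.
\end{proof}

\subsection{Operadic resolutions}
Following \cite[Definition A.1 and Remark A.3]{Ca15}, we call a coherent functor $q$ \emph{operadic} if the lax monoidal structure on $q_*$ is strong. Then $q_*$ is itself a tensor functor, in general not coherent, and the unit and counit of $q\dashv q_*$ are monoidal.

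\begin{prop}\label{resol.prop}
Every coherent functor $f\colon\cB\to\cC$ between constant-free tensor categories factors as a directed extension $\iota\colon\cB\to\cL$ followed by an operadic functor $q\colon\cL\to\cC$.
\end{prop}
\begin{proof}
We construct coherent functors $q_n\colon\cL_n\to\cC$ by induction, starting from $q_0=f$. Put $j_n=q_{n*}$. For a sequence $\wg=(g_1,\dots,g_s)$ in $\cG_\cC$ with $s\in\{0,2\}$, let $N_n(\wg)$ be the fibre of
\[
j_n(g_1)\otimes\dots\otimes j_n(g_s)\longrightarrow j_n(g_1\otimes\dots\otimes g_s).
\]

Consider a non-zero homotopy class $\gamma\colon v\to N_n(\wg)$, where $v$ is a shift of an object of $\cG_{\cL_n}$. It consists of a map $v\to\bigotimes j_n(g_i)$ and a nullhomotopy $\nu$ of the induced map $q_nv\to\bigotimes g_i$. Since $\Hom(\Un,j_ng_i)\simeq\Hom(\Un,g_i)\simeq0$, the object $j_n(g_i)$ is a filtered colimit of compact objects of $(\cL_n)_+$. So the first map factors as
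\[
v\overset\alpha\longrightarrow z_1\otimes\dots\otimes z_s\longrightarrow j_n(g_1)\otimes\dots\otimes j_n(g_s)
\]
for some maps $z_i\to j_n(g_i)$ with $z_i$ compact in $(\cL_n)_+$. Choose such a cell $(v,z,\alpha)$ for every $\wg$ and $\gamma$, and let $\cL_{n+1}$ be the cell extension. Extend $q_n$ to $q_{n+1}$ by sending $y_i$ to $g_i$, the map $z_i\to y_i$ to the adjoint map $q_nz_i\to g_i$, and the new nullhomotopy to $\nu$.

The image of $\gamma$ in $N_{n+1}(\wg)$ is null. Indeed, $z_i\to j_{n+1}(g_i)$ factors through $y_i$. So the new nullhomotopy gives a nullhomotopy of $v\to\bigotimes j_{n+1}(g_i)$, and by construction this induces $\nu$.

Let $q\colon\cL\to\cC$ be the colimit, put $j=q_*$, and define $N(\wg)$ as above. By \eqref{eq.seq} we have $N(\wg)\simeq\colim\iota_nN_n(\wg)$, so $\Hom(w,N(\wg))\simeq0$ for all $w\in\cG_\cL$. We also have $\Hom(\Un,N(\wg))\simeq0$. For $s=2$ this holds because both terms lie in $\cL_+$, and for $s=0$ because both units have endomorphisms $k$. Hence $N(\wg)\simeq0$. As $j$ is cocontinuous, it is strong monoidal.
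\end{proof}

\section{The reconstruction theorem}\label{sec.main}

We can now state our main result.

\begin{thm}\label{main.thm}
Let $\cC$ be a constant-free tensor category.
\begin{enumerate}[\rm(1)]
\item There are $R\in\CAlg$, an algebra $A\in\Alg_\cC(R)$ and classes $u_g\in H_0A(g)$, for $g\in\cG\cup\{\Un\}$, such that each map
\[
\Hom(g,m)\longrightarrow A(m),\qquad\varphi\longmapsto A(\varphi)(u_g),
\]
has a $k$-linear retraction which is natural in $m\in\cC$.
\item The functor $\Phi\colon\cC\to\QCoh(\Alg_\cC)$ is fully faithful.
\end{enumerate}
In particular, $\cP(\wa;\wb)\simeq\Nat(U^{\otimes\wa},U^{\otimes\wb})$ for every constant-free PROP $\cP$.
\end{thm}

\noindent It follows that every natural construction of one kind of algebra out of another, on the same underlying complexes, is given by a unique homotopy coherent morphism of PROPs.

\begin{cor}\label{univ.cor}
Let $\cC$ be a constant-free tensor category and let $\cD$ be any tensor category. Then $\Fun^\otimes(\cD,\cC)$ is a full subcategory of the $\infty$-category of natural transformations $\Alg_\cC\to\Alg_\cD$.

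If $\cP$ and $\cQ$ are PROPs with the same colours and $\cP$ is constant-free, then every natural transformation $\Alg_\cP\to\Alg_\cQ$ that commutes with the forgetful functors comes from a tensor functor $\D(\cQ)\to\D(\cP)$ fixing the colours.
\end{cor}
\begin{proof}
Natural transformations $\Alg_\cC\to\Alg_\cD$ are the same as cocontinuous $k$-linear symmetric monoidal functors $\cD\to\QCoh(\Alg_\cC)$. The functor $\Phi$ is fully faithful, so its image is closed under shifts, colimits and tensor products.
\end{proof}

\subsection{Proof of Theorem \ref{main.thm}}\label{sec.proof}
Let $\cL_0=\Seq_\cG(\D(k))$ be the free tensor category on objects $x_g$, $g\in\cG$, and put $x_\Un=\Un$. Apply Proposition \ref{resol.prop} to the functor $\cL_0\to\cC$ which sends $x_g$ to $g$. We get a directed extension $\cL$ of $\cL_0$ and an adjunction of tensor functors
\[
q\colon\cL\rightleftarrows\cC\colon j .
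\]
We use two facts about $\cL$, valid for all $g\in\cG\cup\{\Un\}$.
\begin{itemize}
\item[-] There is an algebra $p\in\Alg_\cL(R)$, independent of $g$, such that $\Hom(x_g,-)$ is a retract of $p\colon\cL\to\D(k)$ (Proposition \ref{gen.prop}).
\item[-] The map $\Hom(x_g,l)\to\Nat(\Phi x_g,\Phi l)$ is an equivalence for all $l\in\cL$ (Proposition \ref{nat.prop}).
\end{itemize}

Put $A=pj$. Then $\Hom(g,m)\simeq\Hom(x_g,jm)$ is a natural retract of $A(m)$. By the Yoneda lemma the inclusion is given by a class $u_g$. This proves (1).

Precomposition with $j$ and $q$ gives an adjunction $j^*\colon\Alg_\cL(R)\rightleftarrows\Alg_\cC(R)\colon q^*$, natural in $R$. Precomposing once more, $F\mapsto Fq^*$ is left adjoint to $G\mapsto Gj^*$ on quasi-coherent functors. We have $\Phi(l)q^*=\Phi(ql)$ and $\Phi(m)j^*=\Phi(jm)$, compatibly with units and counits. Hence $\Phi\colon\Hom(g,m)\to\Nat(\Phi g,\Phi m)$ is identified with the equivalence $\Hom(x_g,jm)\to\Nat(\Phi x_g,\Phi jm)$. Since the objects $g$ generate $\cC$ and $\Phi$ is cocontinuous, (2) follows. \qed

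\subsection{Morita equivalences and Dwyer-Kan equivalences}

\begin{thm}\label{morita.thm}
Let $f\colon\cC\to\cD$ be a coherent functor between constant-free tensor categories, with $f(\cC_+)\subseteq\cD_+$. Then $f$ is an equivalence if and only if $f^*\colon\Alg_\cD(R)\to\Alg_\cC(R)$ is an equivalence for every $R\in\CAlg$.
\end{thm}
\begin{proof}
Suppose that all the functors $f^*$ are equivalences. By Theorem \ref{main.thm}(2), $f$ is fully faithful, so it is enough to prove that $f_*$ is conservative. By Corollary \ref{univ.cor}, the restriction functor
\begin{equation}\label{eq.restr}
\Fun^\otimes(\cD,\cM)\longrightarrow\Fun^\otimes(\cC,\cM)
\end{equation}
is fully faithful for every constant-free $\cM$.

Factor $f=q\iota$ through $\cL$ as in Proposition \ref{resol.prop}, and put $j=q_*$. Let $\cE=\cD\otimes_\cC\cL$, with its functors $\iota'\colon\cD\to\cE$ and $f'\colon\cL\to\cE$. By Lemma \ref{dir.lem}, $\cE$ is constant-free and $\iota\dashv\iota_*$ is an adjunction of $\cC$-modules. Such an adjunction is preserved by base change, so $\iota'_*f'\simeq f\iota_*$. The tensor functor $h=f'j\colon\cD\to\cE$ therefore satisfies
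\[
\iota'_*h\simeq f\iota_*j\simeq ff_* .
\]

The unit of $q\dashv j$ gives a monoidal transformation $\iota'f\simeq f'\iota\to f'jq\iota=hf$. By \eqref{eq.restr} it extends to a transformation $\sigma\colon\iota'\to h$. Let $\rho\colon\cE\to\cD$ be the tensor functor with $\rho\iota'=\id$ and $\rho f'=q$. By a triangle identity, the composite
\[
\id_\cD\overset{\rho\sigma}\longrightarrow qj\longrightarrow\id_\cD
\]
restricts along $f$ to the identity. By \eqref{eq.restr} again, it is the identity.

Now suppose that $f_*d\simeq0$. Then $\Hom(\iota'd,hd)\simeq\Hom(d,ff_*d)\simeq0$. So $\sigma_d$ is null, hence $\id_d$ is null, and $d\simeq0$.
\end{proof}

A morphism of PROPs $f\colon\cP\to\cQ$ is a \emph{Morita equivalence} if $\D(\cP)\to\D(\cQ)$ is an equivalence. This means that $f$ is a local weak equivalence and that every colour of $\cQ$ lies in the thick subcategory generated by the objects $x_{f(\wa)}$. The Dwyer-Kan equivalences \cite[Definition 5.3]{Ca15} are the local weak equivalences which are essentially surjective on colours up to homotopy.

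\begin{cor}
A morphism of constant-free PROPs $f\colon\cP\to\cQ$ induces equivalences $\Alg_\cQ(R)\simeq\Alg_\cP(R)$ for all $R$ if and only if it is a Morita equivalence. It is a Dwyer-Kan equivalence if and only if, in addition, it is essentially surjective on colours up to homotopy. \qed
\end{cor}

\subsection{Ordinary PROPs}
An object $m$ of a constant-free tensor category is \emph{connective} if $\Hom(g,m)$ is connective for all $g\in\cG\cup\{\Un\}$. The category is \emph{connective} if these generators are connective. In that case, as for modules over a connective ring, the connective objects are those built from the generators by colimits. So they are closed under $\otimes$, and each connective object of $\cC_+$ is a filtered colimit of compact connective objects of $\cC_+$.

\begin{lemma}\label{conn.lem}
If $\cC$ is connective, then in Theorem \ref{main.thm}{\rm(1)} one can arrange that $R$ and the modules $A(g)$ are connective.
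\end{lemma}
\begin{proof}
We follow the construction in \S\ \ref{sec.proof}. The category $\cL_0$ is connective, and each $q_n$ sends generators to generators, so the objects $j_n(g)$ are connective. Suppose that $\cL_n$ is connective. Then $N_n(\wg)[1]$ is connective. As only non-zero classes $\gamma$ are used, $v[1]$ is connective for each cell, and we may choose the $z_i$ to be connective. The filtration of $B_\beta$ shows that all the objects $B(\wm)$ are connective. By Proposition \ref{res.prop}, $\cL_{n+1}$ is connective. Hence so are $\cL$ and the objects $j(g)$.

In the proof of Proposition \ref{gen.prop}, the functor $p_n$ sends generators to finite sums of copies of $R_n$, and $R_{n+1}=p_n(B[Z^\vee])$ with $Z$ in degree zero. By induction $R_n$ is connective and $p_n$ preserves connective objects. The same then holds for $R$ and $p$.
\end{proof}

\begin{cor}\label{ordinary.cor}
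Let $\cP$ be a constant-free PROP enriched in $k$-vector spaces. There are an ordinary commutative $k$-algebra $R_0$ and a strict $\cP$-algebra $X$ in $R_0$-modules such that $\cP\to\mathrm{End}_X$ is injective.
\end{cor}
\begin{proof}
The symmetric monoidal category $\cP$ is a full subcategory of the homotopy category of $\D(\cP)$. Choose $A$ as in Lemma \ref{conn.lem} and put $R_0=H_0R$. The functor $H_0$ is strong monoidal on connective $R$-modules, so $\wa\mapsto H_0A(x_\wa)$ is a strict algebra. The evaluation $\cP(\wa;\wb)\to H_0A(x_\wb)$ at $u_{x_\wa}$ is injective.
\end{proof}

\subsection{PROPs with constants}
An arbitrary coherent tensor category $\cD$ becomes constant-free after adjoining a new unit. Let $\cD^\flat=\D(k)\times_\cD\Fun([1],\cD)$ be the category of triples $(V,d,V\otimes\Un\to d)$, with the pointwise tensor product. We have
\[
\Hom(\Un,(V,d))\simeq V,\qquad\Hom((0,d'),(V,d))\simeq\Hom(d',d).
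\]
So $\cD^\flat$ is constant-free and $d\mapsto(0,d)$ identifies $\cD$ with $\cD^\flat_+$. For $\cG$ we may take the objects $(0,d)$ with $d$ compact, or, when $\cD=\D(\cP)$, the objects $(0,x_\wa)$ for all words $\wa$.

Let $A$ be an algebra of $\cD^\flat$ over $R$ and put $J=A(0,\Un)$. The map $(0,\Un)\to\Un$ gives a map $\epsilon\colon J\to R$ such that $\epsilon\otimes A(0,d)$ is an equivalence for every $d$. In particular $J\otimes J\simeq J$. Thus $A$ induces a tensor functor from $\cD$ to the ideal $J\otimes\D(R)$, whose unit is $J$. We call the algebras of $\cD^\flat$ the \emph{almost algebras} of $\cD$.

\begin{cor}\label{almost.cor}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Every coherent tensor category $\cD$ has a conservative tensor functor to an ideal $J\otimes\D(R)$ as above, and $\cD\to\QCoh(\Alg_{\cD^\flat})$ is fully faithful. In particular, every PROP is the PROP of natural operations on its almost algebras.
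\item For every small $k$-linear symmetric monoidal category $\cW$ there are an ordinary commutative $k$-algebra $R_0$, an ideal $\mathfrak m=\mathfrak m^2$ of $R_0$, and a faithful $k$-linear strong symmetric monoidal functor from $\cW$ to the almost modules over $(R_0,\mathfrak m)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Theorem \ref{main.thm} for $\cD^\flat$.

For (2), replace $\cW$ by an equivalent PROP $\cP$. Then $\D(\cP)^\flat$ is connective. As in Corollary \ref{ordinary.cor}, $\wa\mapsto H_0A(0,x_\wa)$ is a faithful symmetric monoidal functor to the category of ordinary $R_0$-modules $M$ for which $\epsilon\otimes M\colon J_0\otimes M\to M$ is invertible. Here $R_0=H_0R$, and $J_0=H_0J$ is the unit of this category.

Put $\mathfrak m=\epsilon(J_0)$. The two maps $J_0\otimes J_0\to J_0$ induced by $\epsilon$ are equal and invertible, since this is so in $\D(\cP)^\flat$. Hence $J_0=\mathfrak mJ_0$, and $\mathfrak m$ annihilates the kernel of $\epsilon$. It follows that $\mathfrak m^2=\mathfrak m$ and $J_0\cong J_0\otimes J_0\cong\mathfrak m\otimes\mathfrak m$. The modules with $\mathfrak m\otimes\mathfrak m\otimes M\cong M$ form a category equivalent to that of almost modules \cite[\S\ 2.2]{GR03}.
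\end{proof}

\subsection{Comments on the hypotheses}\label{sec.sharp}
Let $\cP$ be the one-coloured PROP with $\cP(0;0)=\cP(1;1)=k$ and all other components zero. Its algebras satisfy $X\otimes_RX\simeq0$. This forces $X\simeq0$ if $R$ is a field. It also does so if $X$ is perfect, because $X$ is then a retract of $X\otimes X^\vee\otimes X$. So Theorem \ref{main.thm} needs both general rings and large modules. For this particular PROP, non-zero algebras appear in \cite{DP08}.

Next let $\cP=\mathrm{Rep}(\GL_t)$, with $t\in k\setminus\mathbb{Z}$. An algebra over $R$ gives a perfect module $X$ of dimension $t$. As a retract of a finite extension of shifts of $R$, the module $X$ is annihilated by some Schur functor $S_\lambda$. The dimension of $S_\lambda X$ is a non-zero rational multiple of $\prod_{(a,b)\in\lambda}(t+b-a)$, which is invertible. Hence $R\simeq0$. So the theorem fails in the presence of constants, and the unit $J$ in Corollary \ref{almost.cor} cannot in general be replaced by $R$.

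\section{Restriction along a cell extension}\label{sec.res}

In this section we prove Proposition \ref{res.prop}. We only use the universal property \eqref{eq.univ} and the cocontinuity of $\iota_*$.

A map $FB\to T(Y)$ includes a map of algebras $FB([])\to\Un$, which is the same as an extension of $F$ to $\Mod_{B([])}(\cB)$. So $\cB'$ has the same universal property over $\Mod_{B([])}(\cB)$, and the proposition for $\cB$ is the case of free modules. We may therefore assume that $B([])=\Un$.

Then $B$ has an augmentation $B\to\Un$ which kills the non-empty words. Consider the twisted commutative algebra in $\cB'$
\[
K=T(y)\otimes_{\iota B}\Un .
\]
It satisfies $K([])=\Un$.

\begin{lemma}\label{koszul.lem}
For every $w\in\cB$ we have $w\simeq\iota_*\iota w$, and $\iota_*(\iota w\otimes K(\wm))\simeq0$ for $\wm\neq[]$.
\end{lemma}
\begin{proof}
Let $Z=(k^{r_i})_{i\in I}$ and put $S=K[Z^\vee]$, a commutative algebra in $\cB'$. Let $p\colon\cB'\to\cB$ be the tensor functor given by the triple $(\id,\,Z,\,B\to\Un\to T(Z))$. We claim that $S\otimes\iota(-)$ is right adjoint to $p$.

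Let $u\colon\cB\to\cM$ be a tensor functor and let $F\colon\cB'\to\cM$ be a tensor functor under $\cB$. By \eqref{eq.univ}, the freeness of $T(Fy)$ and \eqref{eq.coord}, the space of monoidal transformations $F\to up$ under $\cB$ is
\begin{equation}\label{eq.rep}
\Map_\cB(F,up)\simeq\Map_{uB/}(T(Fy),T(Z))\simeq\Map(FK,T(Z))\simeq\Map(FS,\Un).
\end{equation}
This is natural in $\cM$ and in $F$. Let $\varepsilon\colon pS\to\Un$ be the algebra map corresponding to $\id_p$. By the Yoneda lemma, \eqref{eq.rep} sends a transformation $\tau$ to $u(\varepsilon)\circ\tau_S$.

Take $\cM=\Mod_S(\cB')$ and $F=S\otimes-$. The multiplication $S\otimes S\to S$ corresponds to a $\cB$-linear monoidal transformation $\eta\colon\id\to S\otimes\iota p(-)$. The formula just given says that $(S\otimes\iota\varepsilon)\circ\eta_S\simeq\id_S$. By $\cB$-linearity, this is one triangle identity for the unit $\eta$ and the counit $\varepsilon\otimes-$. The tensor functor $\Mod_S(\cB')\to\cB$, $M\mapsto\Un\otimes_{pS}pM$, takes $F$ to $p$ and the multiplication to $\varepsilon$. By naturality in $\cM$ it takes $\eta$ to $\id_p$, and this is the other triangle identity. The claim is proved.

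Since $p\iota=\id$, we get an equivalence $\iota_*(S\otimes\iota w)\simeq w$. Its composite with the map $w\to\iota_*\iota w\to\iota_*(S\otimes\iota w)$ is the identity. Write $S=\Un\oplus S'$, where $S'$ is the contribution of the non-empty words. It follows that $w\simeq\iota_*\iota w$ and $\iota_*(S'\otimes\iota w)\simeq0$. Finally, each $K(\wm)$ with $\wm\neq[]$ is a summand of $S'$ for a suitable choice of the $r_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res.prop}]
Let $\cK$ be the full subcategory of those $l\in\cB'$ such that $\iota_*(\iota w\otimes l)\simeq0$ for all $w\in\cB$. It is localizing and stable under tensoring with objects of $\iota\cB$. Let $Q$ be the cofibre of $\iota B\to T(y)$, which is an $\iota B$-module. Since $\iota_*\iota\simeq\id$, it is enough to show that every $Q(\wm)$ lies in $\cK$.

Let $\bar B$ be the fibre of the augmentation, and consider the cofibre sequence
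\[
Q\otimes_{\iota B}\iota\bar B\longrightarrow Q\longrightarrow Q\otimes_{\iota B}\Un .
\]
The third term is the cofibre of $\Un\to K$, so its values lie in $\cK$ by Lemma \ref{koszul.lem}. Compute the first term by the bar construction. Since $\bar B([])=0$, its value at $\wm$ is built by colimits from objects $Q(\wm')\otimes\iota w$ with $\wm'$ shorter than $\wm$. We conclude by induction on the length of $\wm$.
\end{proof}

\section{The generic algebra}\label{sec.gen}

In the rest of the paper $\cL=\colim\cL_n$ is a directed extension of the free tensor category $\cL_0=\Seq_E(\D(k))$ on objects $x_e$, $e\in E$. We put
\[
\cT=\{\Un\}\cup\{x_e\mid e\in E\},
\]
and use the same names for the images of these objects in $\cL_n$ and in $\cL$.

\subsection{A bound on tensor powers}
Consider the localizing tensor ideal
\[
\cN_n=\{l\in\cL_n\mid\Hom(x,w\otimes l)\simeq0\text{ for all }x\in\cT\text{ and }w\in\cL_n\}.
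\]
The following lemma is the reason for excluding constants.

\begin{lemma}\label{nil.lem}
Let $n\geq0$.
\begin{enumerate}[\rm(1)]
\item Every compact object of $(\cL_n)_+$ has a tensor power in $\cN_n$.
\item Let $B$ be the twisted commutative algebra of $\cL_n\to\cL_{n+1}$, with set of colours $I$. There are integers $r_i\geq1$, $i\in I$, such that $B(\wm)\in\cN_n$ whenever some $i$ occurs in $\wm$ more than $r_i$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, (2) follows from (1) and (B2). We prove (1) by induction on $n$.

The objects with a tensor power in $\cN_n$ form a thick tensor ideal. Indeed, if $l'\to l\to l''$ is a cofibre sequence with $l'^{\otimes a}$ and $l''^{\otimes b}$ in $\cN_n$, then $l^{\otimes(a+b)}$ has a finite filtration with quotients in $\cN_n$. So it is enough to treat the objects of $\cG_{\cL_n}$.

For $n=0$ we have $x_e\otimes x_e\in\cN_0$. For the extension $\iota\colon\cL_n\to\cL_{n+1}$, Proposition \ref{res.prop} gives
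\[
\Hom(x,\iota w\otimes y^{\otimes\wm})\simeq\Hom(x,w\otimes B(\wm)).
\]
Hence $\iota\cN_n\subseteq\cN_{n+1}$, and $y_i^{\otimes(r_i+1)}\in\cN_{n+1}$ by (2). This proves (1) for $n+1$.
\end{proof}

\subsection{The splitting}

\begin{prop}\label{gen.prop}
There are $R\in\CAlg$ and a coherent tensor functor $p\colon\cL\to\D(R)$ such that, for every $x\in\cT$, the functor $\Hom(x,-)$ is a retract of $p$ as a functor $\cL\to\D(k)$.
\end{prop}
\begin{proof}
Fix $x\in\cT$ and write $h_n=\Hom_{\cL_n}(x,-)$. We construct algebras $R_0\to R_1\to\cdots$ and compatible coherent functors $p_n\colon\cL_n\to\D(R_n)$, which will not depend on $x$. We also construct compatible transformations $\pi_n\colon p_n\to h_n$ of functors to $\D(k)$.

Let $R_0=k$ and $p_0(x_e)=k$. Then $p_0(N)=\bigoplus_\wm N(\wm)_{\Aut(\wm)}$, and $h_0(N)$ is the summand $N([])$ or $N(e)$. Let $\pi_0$ be the projection.

Suppose that $p_n$ and $\pi_n$ are given, and write $\iota$ for $\cL_n\to\cL_{n+1}$. Choose the $r_i$ as in Lemma \ref{nil.lem} and put
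\[
Z_i=k^{r_i},\qquad G=\prod_{i\in I}\GL(Z_i).
\]
The category of rational representations of the group scheme $G$ is semisimple. Let $\D(G)$ be its derived category. By the Reynolds operator, the functor of invariants $\D(G)\to\D(k)$ is a retract of the forgetful functor.

Regard $S=B[Z^\vee]$ as a commutative algebra in $\cL_n\otimes_k\D(G)$. By \eqref{eq.coord} and \eqref{eq.univ} there is a tensor functor
\[
\cL_{n+1}\longrightarrow\Mod_S(\cL_n\otimes_k\D(G)),\qquad\iota w\longmapsto S\otimes w,\quad y_i\longmapsto S\otimes Z_i .
\]
Let $e,e^G\colon\cL_{n+1}\to\cL_n$ be obtained from it by taking the underlying object and the invariants. Both are cocontinuous, and $e^G$ is a retract of $e$. Put $R_{n+1}=p_n(S)$ and $p_{n+1}=p_ne$. This is a tensor functor to $\D(R_{n+1})$ which extends $R_{n+1}\otimes_{R_n}p_n$. It sends $y_i$ to a free module of rank $r_i$, so it is coherent.

The unit of $S$ gives a transformation $\id\to e^G\iota$. Let $\theta\colon\iota_*\to e^G\iota\iota_*\to e^G$ be its mate. We claim that $h_n\theta$ is an equivalence. It is enough to check this on $\iota w\otimes y^{\otimes\wm}$. The action of the centre of $G$ shows that only the summand of $S$ indexed by $\wm$ contributes to the invariants. By Proposition \ref{res.prop}, $\theta$ is therefore the map
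\[
w\otimes B(\wm)\longrightarrow w\otimes B(\wm)\otimes_{k[\Aut(\wm)]}\mathrm{End}_G(Z^{\otimes\wm})
\]
induced by $k[\Aut(\wm)]\to\mathrm{End}_G(Z^{\otimes\wm})$. If each $i$ occurs in $\wm$ at most $r_i$ times, this is an equivalence by Schur--Weyl duality. Otherwise both sides lie in $\cN_n$, so $h_n$ annihilates them. The claim follows.

We can now define $\pi_{n+1}$ as the composite
\[
p_{n+1}=p_ne\xrightarrow{\ \pi_ne\ }h_ne\longrightarrow h_ne^G\xrightarrow{\ (h_n\theta)^{-1}\ }h_n\iota_*=h_{n+1},
\]
where the second map is the Reynolds operator. By naturality of $\pi_n$, the restriction of $\pi_{n+1}$ along $p_n\iota_*\to p_ne^G\to p_ne$ is $\pi_n\iota_*$.

Let $R=\colim R_n$ and let $p\colon\cL\to\D(R)$ be the induced tensor functor. By \eqref{eq.seq}, its underlying functor to $\D(k)$ is $\colim p_n\iota_{n*}$. We have $h_n\iota_{n*}\simeq\Hom_\cL(x,-)$ for all $n$, and we have just seen that the maps $\pi_n\iota_{n*}$ are compatible. They define a transformation $p\to\Hom(x,-)$. The inclusion $h_0\to p_0$ provides a section.
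\end{proof}

\section{Natural operations in the directed case}\label{sec.nat}

We keep the notation of \S\ \ref{sec.gen}. It remains to prove the following.

\begin{prop}\label{nat.prop}
For $x\in\cT$ and $l\in\cL$, the functor $\Phi\colon\cL\to\QCoh(\Alg_\cL)$ induces an equivalence $\Hom(x,l)\to\Nat(\Phi x,\Phi l)$.
\end{prop}

Let $\cX(R)\subseteq\Alg_\cL(R)$ be the full subcategory of coherent functors. These are the algebras that send all the objects $x_e$ and $y_i$ to perfect modules, and we call them \emph{perfect algebras}. We first reduce to $\cX$. We then treat a class of coinduced objects $l$, and finally use the generic algebra to reach all objects.

\subsection{Approximation by perfect algebras}

\begin{lemma}\label{approx.lem}
For $x\in\cT$ and $G\in\QCoh(\Alg_\cL)$, restriction to $\cX$ does not change $\Nat(\Phi x,G)$.
\end{lemma}
\begin{proof}
By \eqref{eq.end2} it is enough to show that, for each $R$, the functor $A\mapsto A(x)$ on $\Alg_\cL(R)$ is the left Kan extension of its restriction to $\cX(R)$.

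Fix $A$. Let $\cJ_n$ be the $\infty$-category of perfect algebras of $\cL_n$ with a map to $A\iota_n$. Then $\cX(R)_{/A}$ is the limit $\cJ$ of the tower of the $\cJ_n$, which we model by categorical fibrations. The category $\cJ_0$ is the product over $e\in E$ of the categories of perfect modules over $A(x_e)$. So it is filtered, and $\colim_{Y\in\cJ_0}Y(x)\simeq A(x)$. It remains to prove that $\cJ\to\cJ_0$ is cofinal.

We claim that $\cJ_{n+1}\to\cJ_n$ has the right lifting property with respect to $L\subseteq L^\triangleright$ for every finite simplicial set $L$. Let $(Y_\kappa)_{\kappa\in L}$ be the given diagram in $\cJ_{n+1}$ and let $Y\in\cJ_n$ be the given cone point. Different cells impose independent conditions, so consider a single cell $(v,z,\alpha)$. The module
\[
W_i=Y(z_i)\sqcup_{\colim Y_\kappa(z_i)}\colim Y_\kappa(y_i)
\]
is perfect and maps to $A(y_i)$. A lift consists of:
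\begin{itemize}
\item[-] factorizations $W_i\to Z_i\to A(y_i)$ with $Z_i$ perfect;
\item[-] a nullhomotopy of $Y(v)\to\bigotimes Z_i$ which extends the given one on $\colim Y_\kappa(v)$ and, compatibly, lifts the given one in $\bigotimes A(y_i)$.
\end{itemize}
The space of such nullhomotopies is defined for arbitrary modules $Z_i$. It commutes with filtered colimits in the $Z_i$, because $Y(v)$ and $\colim Y_\kappa(v)$ are perfect. It is contractible for $Z_i=A(y_i)$. As $A(y_i)$ is a filtered colimit of perfect modules under $W_i$, the space is non-empty for some perfect $Z_i$. This proves the claim.

The functor $\cJ\to\cJ_0$ inherits the lifting property, and so does its base change to $(\cJ_0)_{Y/}$ for any $Y\in\cJ_0$. Since $(\cJ_0)_{Y/}$ is filtered, so is $\cJ\times_{\cJ_0}(\cJ_0)_{Y/}$. Cofinality follows from \cite[Theorem 4.1.3.1]{HTT}.
\end{proof}

From now on $\Phi$ denotes the functor $\cL\to\QCoh(\cX)$.

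\subsection{Coinduced objects}
An object of $\cL$ is \emph{coinduced} if it has the form $A_*N$, where $A\in\cX(R)$ and $N\in\D(R)$ for some $R$.

\begin{lemma}\label{coind.lem}
For $A\in\cX(R)$, $N\in\D(R)$ and $F\in\QCoh(\cX)$, evaluation at $A$ and the counit $AA_*N\to N$ give an equivalence
\[
\Nat(F,\Phi(A_*N))\overset\sim\longrightarrow\Hom_R(F(A),N).
\]
In particular, $\Hom(l',l)\simeq\Nat(\Phi l',\Phi l)$ for every $l'\in\cL$ and every coinduced $l$.
\end{lemma}
\begin{proof}
Let $\bar A\colon\cL\otimes_k\D(R)\to\D(R)$ be the $R$-linear extension of $A$. It preserves compact objects, so $\bar A_*$ is cocontinuous. It is then also $R$-linear, because $R$ generates $\D(R)$. Hence $A_*N\simeq O\otimes_RN$, where $O=A_*R$ is a commutative $R$-algebra in $\cL$.

Let $S$ be a commutative $R$-algebra, let $u\colon\D(R)\to\D(S)$ be extension of scalars, and let $A'\in\cX(S)$, with $R$-linear extension $\bar A'$. Passing to mates, monoidal transformations $\bar A'\to u\bar A$ correspond to monoidal transformations $\bar A'\bar A_*\to u$. A cocontinuous $R$-linear lax symmetric monoidal functor out of $\D(R)$ is the same as a commutative algebra in the target. Therefore
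\[
\Map_{\cX(S)}(A',S\otimes_RA)\simeq\Map_{\CAlg_{S\otimes R/}}(A'(O),S),
\]
naturally in $A'$ and $S$. For arbitrary $(R',A')\in\gc\cX$, we apply this to $S\otimes_{R'}A'$ over each map $R'\to S$, and get
\[
\Map_{\gc\cX}\bigl((R',A'),(S,S\otimes_RA)\bigr)\simeq\Map_{\CAlg_{R/}}(A'(O),S).
\]
Thus the functor $\sigma\colon\CAlg_{R/}\to\gc\cX$, $S\mapsto(S,S\otimes_RA)$, has the left adjoint $\lambda(R',A')=A'(O)$.

Consider the functor $S\mapsto S\otimes_RN$ from $\CAlg_{R/}$ to $\gc\D(-)$, and its right Kan extension along $\sigma$ relative to $\CAlg$. The value at $\xi$ is a limit of $R_\xi$-modules over a comma category, which has the initial object $\xi\to\sigma\lambda\xi$. So this value is $\lambda(\xi)\otimes_RN\simeq\Phi(A_*N)(\xi)$, naturally in $\xi$. Hence maps $F\to\Phi(A_*N)$ correspond to maps from $F\sigma$ to $S\mapsto S\otimes_RN$. Since $F\sigma(S)\simeq S\otimes_RF(A)$, these are the maps $F(A)\to N$.

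For the last statement take $F=\Phi l'$ and use the adjunction $A\dashv A_*$.
\end{proof}

\subsection{Detection by the generic algebra}
Let $p\in\cX(R)$ be the algebra of Proposition \ref{gen.prop} and let $x\in\cT$. The inclusion $\Hom(x,-)\to p$ is given by evaluation at a class $u\in H_0p(x)$. Let $\pi$ be its retraction.

\begin{lemma}\label{detect.lem}
For every $G\in\QCoh(\cX)$, the map $\Nat(\Phi x,G)\to G(p)$, $\tau\mapsto\tau_p(u)$, has a retraction.
\end{lemma}
\begin{proof}
Formula \eqref{eq.end1} writes $\Nat(-,G)$ as the limit of the functors $F\mapsto\Hom_{R_\xi}(F(\xi),G(\xi'))$, indexed by the arrows $t\colon\xi\to\xi'$ of $\gc\cX$. By Lemma \ref{coind.lem}, each of these is represented by $\Phi(l_t)$ for a coinduced object $l_t$, and $\Phi$ is fully faithful on coinduced objects. By the Yoneda lemma, the $l_t$ form a diagram in $\cL$, and $G$ is the limit of the $\Phi(l_t)$ in $\QCoh(\cX)$. The required retraction is
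\[
G(p)\longrightarrow\lim_tp(l_t)\overset\pi\longrightarrow\lim_t\Hom(x,l_t)\simeq\lim_t\Nat(\Phi x,\Phi l_t)\simeq\Nat(\Phi x,G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{nat.prop}]
By Lemma \ref{approx.lem} we may work on $\cX$. For every $l$ the composite
\[
\Hom(x,l)\overset\Phi\longrightarrow\Nat(\Phi x,\Phi l)\longrightarrow p(l)
\]
has the retraction $\pi$. So $\Phi$ is injective on the homology of $\Hom(x,l)$.

To prove surjectivity, consider the cofibre sequence $l\to l'\to l''$, where $l\to l'=p_*p(l)$ is the unit. By a triangle identity, $p(l)\to p(l')$ is split injective. By Lemma \ref{detect.lem}, the map
\begin{equation}\label{eq.inj}
\Nat(\Phi x,\Phi l)\longrightarrow\Nat(\Phi x,\Phi l')
\end{equation}
is then injective on homology.

Let $\tau$ be a homology class of $\Nat(\Phi x,\Phi l)$. Since $l'$ is coinduced, the image of $\tau$ under \eqref{eq.inj} is $\Phi(\varphi')$ for a class $\varphi'$ of $\Hom(x,l')$. The image of $\varphi'$ in $\Hom(x,l'')$ is annihilated by $\Phi$, so it is zero by the injectivity already proved. Hence $\varphi'$ lifts to a class $\varphi$ of $\Hom(x,l)$. The classes $\Phi(\varphi)$ and $\tau$ have the same image under \eqref{eq.inj}, so they are equal.
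\end{proof}

\end{document}
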